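\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\Envy}{\mathrm{Envy}}
\newcommand{\du}{\,\mathrm{d}u}

\title{A Short Proof of the Adversarial Guarantees\\ for Greedy-Based Online Fair Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Items arrive online and must be divided among $n$ agents whose values are chosen adversarially from $\{0\}\cup[\eps,1]$. Yang, Liao and Kroer showed that the integral greedy algorithm has asymptotic competitive ratio at most $\lambda\,(n!)^{(1+\alpha)/n}$ for Nash welfare, where $\alpha>0$ is arbitrary and $\lambda$ is unspecified. A separate argument gave $(n!)^{1/n}$ when $\eps=1$. We prove both statements at once, in about a page, with $\alpha=0$ and $\lambda=1+2\log(1/\eps)$. The proof bounds the value of a single item by an integral, assigns each item an explicit price, and applies the AM--GM inequality. The single-item bound also gives their envy bound for greedy and their Nash welfare bound for the PACE algorithm in a few lines each.
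\end{abstract}

\section{Introduction}

In \emph{online fair allocation}, $T$ items are revealed one at a time, and each must be handed to one of $n$ agents before the next is seen. The usual benchmark is the allocation that maximizes \emph{Nash welfare}, the geometric mean of the utilities. With hindsight and divisible items, this is the solution of the Eisenberg--Gale program~\cite{EG}. The PACE algorithm approaches this benchmark online when the items are i.i.d.~\cite{GPK}, and its guarantees degrade gradually under nonstationarity~\cite{LGK}.

Yang, Liao and Kroer~\cite{YLK} analyzed PACE and its unprojected form, the \emph{integral greedy algorithm}, against an adversary whose values lie in $\{0\}\cup[\eps,1]$. Their central result, and the one with the longest proof, is the following.\footnote{Statement numbers refer to the arXiv version of~\cite{YLK}.}

\begin{quote}
\textbf{Theorem 4 of \cite{YLK}.} Suppose that every agent's total value tends to infinity. For each $\alpha>0$ there is a constant $\lambda$, independent of $n$ and $T$, such that greedy has asymptotic competitive ratio at most $\lambda\,(n!)^{(1+\alpha)/n}$ for Nash welfare. If $\eps=1$, one may take $\lambda=1$ and $\alpha=0$.
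\end{quote}

Their proof first bounds envy by passing to two agents, reordering the input, and estimating an optimization program by a Riemann sum. It then extends that bound to groups of agents, compares the input with a modified one, and runs an induction over the layers of a graph of transfers between the greedy and optimal allocations. The case $\eps=1$ has its own exchange argument. This suggests a question:

\begin{center}
\emph{Can the guarantee be read directly off the allocation that greedy produces?}
\end{center}

It can. Throughout, let
\[
K:=1+2\log(1/\eps).
\]
We show that on every input the optimal Nash welfare is at most $K\,(n!)^{1/n}$ times the geometric mean of the numbers $U_i+1$, where $U_i$ is agent $i$'s greedy utility. This gives the theorem above with $\lambda=K$ and $\alpha=0$. Since $K=1$ at $\eps=1$, no second argument is needed. The complete proof consists of Lemma~\ref{lem:item} and Theorems~\ref{thm:envy} and~\ref{thm:main}. It does not transform the input, uses no induction and no optimality condition, and relies on no outside result except AM--GM.

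Lemma~\ref{lem:item} also handles the other upper bounds of~\cite{YLK} for these inputs; see Table~\ref{tab}. Two details of their envy statements are false as printed, so we prove corrected versions. The error term $O(1/T)$ for greedy must be measured against the agent's total value instead of $T$ (Example~\ref{ex:rate}). The envy bound for PACE needs more than divergent utilities (Example~\ref{ex:pace}). Neither correction affects their Nash welfare theorems. We do not revisit their lower bounds or their seeded variant of greedy.

\begin{table}[t]
\centering\small
\begin{tabular}{cccccc}
\toprule
\textbf{Algorithm}&\textbf{Assumption}&\textbf{Measure}&\textbf{Bound in \cite{YLK}}&\textbf{Bound here}&\textbf{Theorem}\\
\midrule
Greedy&\ref{as:greedy}&envy&$K$&$K$&\ref{thm:envy}\\
Greedy&\ref{as:greedy}&Nash welfare&$\lambda\,(n!)^{(1+\alpha)/n}$&$K\,(n!)^{1/n}$&\ref{thm:main}\\
\midrule
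PACE&\ref{as:pace}&envy&$K$&$K$&\ref{thm:pace-envy}\\
PACE&\ref{as:pace}&Nash welfare&$K/c$&$K\min\{1/c,\,(n!)^{1/n}\}$&\ref{thm:pace-nw}\\
\bottomrule
\end{tabular}
\caption{Asymptotic upper bounds, with $K=1+2\log(1/\eps)$.}
\label{tab}
\end{table}

\subsection{Related Work}

\paragraph{Greedy and PACE.}
The closest work is~\cite{YLK}. Up to normalization, our function $g_W$ is their function $q$, and the identity $\int g_W=K$ is theirs. They apply it to a rearranged two-agent input. We apply it to each item of the original input, and adding $1$ to the utility removes the discretization error.

The journal version by Yang, Liao, Gao and Kroer~\cite{YLGK} gives an explicit Nash welfare bound that is logarithmic in $1/\eps$. It also sharpens the dependence on the agents' total values and points out that projection is harmful under adversarial input. We claim no priority for these points. Our comparison with that paper rests on its introduction, according to which the analysis still reduces to two-agent instances and then to a family of linear programs.

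\paragraph{Online Nash Welfare Maximization.}
Azar, Buchbinder and Jain~\cite{ABJ} obtain the horizon-dependent ratio $O(\log(nT/\eps))$. Huang, Li, Shu and Wei~\cite{HLSW} bound the ratio in terms of how unbalanced the instance is, and analyze greedy for binary values. For divisible items and binary compatibility, the fractional analogue of $\eps=1$, Banerjee, Deo-Campo Vuong and Kleinberg~\cite{BDK,BDK2} determine the exact Nash welfare ratio of water-filling. Their method uses majorization and a reduction to nested instances, and it covers many other objectives.

\paragraph{Price Certificates.}
Bounding a Nash welfare ratio by item prices and AM--GM is a known technique; see Banerjee, Gkatzelis, Gorokh and Jin~\cite{BGGJ} and the seeded analysis in~\cite{YLK}. Integrating a price over an agent's utility level is familiar from primal--dual analyses of online matching, such as that of Devanur and Jain~\cite{DJ}. Our contribution is the particular price~\eqref{eq:price} and the counting inequality~\eqref{eq:count}, which together produce the factor $n!$.

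\section{Setup}

\subsection{Online Fair Allocation}

Agent $i\in[n]$ has weight $B_i>0$ and value $v_i^t\ge0$ for item $t\in[T]$. Every item has positive value for some agent. The algorithm gives the bundle $A_i$ to agent $i$. Write
\[
U_i(A)=\sum_{t\in A}v_i^t,\qquad U_i^t=U_i(A_i\cap[t]),\qquad U_i=U_i^T,\qquad V_i=U_i([T]).
\]
The \emph{multiplicative envy} of $i$ towards $j$ is
\[
\Envy_{ij}=\frac{B_i}{B_j}\cdot\frac{U_i(A_j)}{U_i}.
\]
As in~\cite{YLK}, the weights are equal except in the envy analysis of greedy.

A \emph{fractional allocation} is an array $y_i^t\ge0$ with $\sum_i y_i^t\le1$ for every $t$. It gives agent $i$ the utility $Y_i=\sum_t y_i^tv_i^t$. Let $U_1^\star,\dots,U_n^\star$ be the utilities of a fractional allocation that maximizes $\prod_iY_i$. The \emph{competitive ratio} on a given input is\footnote{The display in Theorem 4 of~\cite{YLK} shows the reciprocal, which is trivially at most $1$. Their proof concerns the ratio defined here.}
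\[
\CR=\Big(\prod_{i=1}^n\frac{U_i^\star}{U_i}\Big)^{1/n}.
\]
In asymptotic statements, the input varies while $n$, the weights and all other parameters stay fixed. Logarithms are natural.

\subsection{Algorithms}

The \emph{integral greedy algorithm} gives item $t$ to an agent maximizing $B_iv_i^t/U_i^{t-1}$. Here $0/0=0$, and $v/0=\infty$ for $v>0$. Clearing denominators and using $U_i^{t-1}\le U_i$, we get
\begin{equation}\label{eq:greedy}
v_i^t\,U_k^{t-1}\le\frac{B_k}{B_i}\,U_i\,v_k^t\qquad\text{for all agents $i,k$ and all $t\in A_k$.}
\end{equation}
Indeed, if the left side is nonzero, then the winning bid is finite, so both denominators are positive.

\emph{PACE}, with parameters $0<\ell\le r$, gives the first item to an agent who values it most. It gives item $t\ge2$ to an agent maximizing $v_i^t/\hat U_i^{t-1}$, where $\hat U_i^t$ is the projection of $U_i^t$ onto $[\ell t,rt]$.

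Both algorithms give each item to an agent who values it positively. Ties go to the smallest index, but only the examples use this convention.

\section{Analysis of the Integral Greedy Algorithm}

\subsection{Assumptions on the Input}

\begin{assumption}\label{as:greedy}
All values lie in $\{0\}\cup[\eps,1]$, where $\eps\in(0,1]$, and $V_{\min}:=\min_iV_i\to\infty$ as $T\to\infty$.
\end{assumption}

This is Assumption 1 of~\cite{YLK}. The value range is in force for the rest of the paper. Our inequalities hold for every finite input, and $V_{\min}\to\infty$ is used only to pass to the limit.

\subsection{Envy Analysis for Greedy}

If item $t$ goes to agent $k$, associate with it the interval
\[
I_t=(U_k^{t-1},\,U_k^t],
\]
which has length $v_k^t>0$. The intervals of the items in $A_k$ partition $(0,U_k]$. For $W,u>0$, define
\[
g_W(u)=\begin{cases}\min\Big\{\dfrac1{\eps W},\dfrac1u\Big\},&u\le W/\eps,\\[2mm]0,&u>W/\eps.\end{cases}
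\]
Its integral does not depend on $W$:
\begin{equation}\label{eq:mass}
\int_0^\infty g_W(u)\du=1+\int_{\eps W}^{W/\eps}\frac{\mathrm du}{u}=K.
\end{equation}

\begin{lemma}[Value of a Single Item]\label{lem:item}
Let $t\in A_k$, let $i$ be any agent, and let $W\ge1$ satisfy $v_i^t\,U_k^{t-1}\le(W-1)\,v_k^t$. Then
\[
v_i^t\le W\int_{I_t}g_W(u)\du .
\]
\end{lemma}

\begin{proof}
We may assume $v_i^t>0$, so that $\rho=v_i^t/v_k^t$ lies in $[\eps,1/\eps]$. For every $u\in I_t$,
\[
\rho u\le\rho\,U_k^{t-1}+\rho\,v_k^t\le(W-1)+v_i^t\le W.
\]
Hence $u\le W/\eps$ and $\rho\le\min\{1/\eps,\,W/u\}=Wg_W(u)$. Integrate over $I_t$, which has length $v_k^t$.
\end{proof}

\begin{theorem}[Envy of Greedy]\label{thm:envy}
For arbitrary positive weights and all agents $i,j$,
\begin{equation}\label{eq:envy}
U_i(A_j)\le K\Big(\frac{B_j}{B_i}\,U_i+1\Big).
\end{equation}
Consequently, under Assumption~\ref{as:greedy}, $\Envy_{ij}\le K+O(1/V_i)$.
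\end{theorem}

\begin{proof}
By~\eqref{eq:greedy}, Lemma~\ref{lem:item} applies to every $t\in A_j$ with $W=(B_j/B_i)U_i+1$. These items have disjoint intervals, so summing and using~\eqref{eq:mass} gives~\eqref{eq:envy}. Summing~\eqref{eq:envy} over $j$ gives
\begin{equation}\label{eq:prop}
V_i\le K\Big(\frac{\sum_jB_j}{B_i}\,U_i+n\Big).
\end{equation}
Thus $U_i=\Omega(V_i)$ as $V_i\to\infty$, and $\Envy_{ij}\le K+KB_i/(B_jU_i)=K+O(1/V_i)$.
\end{proof}

Theorem 2 of~\cite{YLK} states the error term as $O(1/T)$. Theorem~\ref{thm:envy} gives that rate when $V_i=\Omega(T)$, but it can fail otherwise.

\begin{example}\label{ex:rate}
Take two agents of equal weight, $\eps=1$, and $T=m^2$ with $m\ge3$. Only agent $2$ values the first $m$ items. Both agents value the next $m+1$ items, and greedy gives all of these to agent $1$. Only agent $1$ values the remaining items. Assumption~\ref{as:greedy} holds as $m\to\infty$, yet $\Envy_{21}=1+1/m=K+T^{-1/2}$.
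\end{example}

\subsection{Nash Welfare Analysis for Greedy}

\begin{theorem}[Competitive Ratio of Greedy]\label{thm:main}
With equal weights, the utilities $Y_1,\dots,Y_n$ of every fractional allocation satisfy
\begin{equation}\label{eq:main}
\prod_{i=1}^nY_i\le K^n\,n!\,\prod_{i=1}^n(U_i+1).
\end{equation}
Consequently, whenever $V_{\min}>nK$,
\[
\CR\le\frac{K\,(n!)^{1/n}}{1-nK/V_{\min}} .
\]
In particular, under Assumption~\ref{as:greedy}, $\limsup_{T\to\infty}\CR\le K\,(n!)^{1/n}$.
\end{theorem}

The proof sets prices as follows. Each agent spreads $K$ units of money over the utility levels $u>0$. The money at level $u$ is then shared equally by the items whose intervals contain $u$.

\begin{proof}
Label the agents so that $U_1\le\dots\le U_n$, and put
\[
W_i=U_i+1,\qquad g_i=g_{W_i},\qquad G=\sum_{i=1}^ng_i,\qquad N(u)=\big|\{k:U_k\ge u\}\big|.
\]
Define the price of item $t$ by
\begin{equation}\label{eq:price}
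p_t=\int_{I_t}\frac{G(u)}{N(u)}\du .
\end{equation}
Each $u>0$ lies in exactly $N(u)$ of the intervals $I_t$. So the prices are well defined, and $\sum_tp_t\le\int_0^\infty G=nK$ by~\eqref{eq:mass}.

Fix $i$ and $u>0$, and let $s$ be the number of agents $k<i$ with $U_k\ge u$. Each such $k$ has $u\le W_k\le W_i$, so $g_k(u)=\min\{1/(\eps W_k),1/u\}\ge g_i(u)$. Therefore $G(u)\ge(s+1)\,g_i(u)$. Also $N(u)\le s+(n-i+1)\le(s+1)(n-i+1)$. Together these give
\begin{equation}\label{eq:count}
N(u)\,g_i(u)\le(n-i+1)\,G(u).
\end{equation}

By~\eqref{eq:greedy}, Lemma~\ref{lem:item} applies to agent $i$ and every item $t$ with $W=W_i$. Combined with~\eqref{eq:count}, it gives
\[
v_i^t\le W_i\int_{I_t}g_i(u)\du\le(n-i+1)\,W_i\,p_t .
\]
Hence, for any fractional allocation $y$,
\[
\sum_{i=1}^n\frac{Y_i}{(n-i+1)\,W_i}\le\sum_{t=1}^Tp_t\sum_{i=1}^ny_i^t\le nK .
\]
By AM--GM, the product of the $n$ terms on the left is at most $K^n$. This is~\eqref{eq:main}.

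Finally, \eqref{eq:prop} says that $U_i+1\ge V_i/(nK)$, so $U_i/(U_i+1)\ge1-nK/V_{\min}$. Taking $Y_i=U_i^\star$ in~\eqref{eq:main} gives the bound on $\CR$.
\end{proof}

The bound depends on the input only through $V_{\min}$, so the limit is uniform over inputs. This proves both parts of Theorem 4 of~\cite{YLK}.

\begin{remark}
For the first part alone, even the prices are unnecessary. Inequality~\eqref{eq:prop} gives $U_i^\star\le V_i\le nK(U_i+1)$, and $n\le e\,(n!)^{1/n}$, so $\lambda=eK$ and $\alpha=0$ already work. The prices remove the factor $e$, as the second part requires. At $\eps=1$ the result matches the lower bound $(n!)^{1/n}$ for deterministic online algorithms in Theorem 5 of~\cite{YLK}.
\end{remark}

\section{Analysis of PACE}

\subsection{Assumptions on the Input}

As in~\cite{YLK}, take $r=1$. Since $U_i^t\le t$, we have $\hat U_i^t=\max\{U_i^t,\ell t\}$. Put
\[
D=1+(n-1)K.
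\]

\begin{assumption}\label{as:pace}
All values lie in $\{0\}\cup[\eps,1]$. For some constant $c\in(0,1]$, every agent has $V_i\ge cT$, and PACE is run with $\ell<c/D$.
\end{assumption}

Theorem 8 of~\cite{YLK} makes the same assumption on the input and requires
\[
\ell<\frac{c\,\eps^2}{1+\eps+(n-1)(1+\log(1/\eps))}.
\]
This implies $\ell<c/D$. Indeed, $K\le e^{K-1}=\eps^{-2}$, so $D\le n/\eps^2$, and the denominator above is at least $n$.

Theorem 7 of~\cite{YLK} claims asymptotic envy $K$ for small $\ell$, assuming only the value range and that every $U_i$ tends to infinity. The following variation on their Example 2 shows that this is not enough.

\begin{example}\label{ex:pace}
Let $n=3$, fix any $\ell,\eps\in(0,1]$, and take an integer $m\ge1/\ell$. The input begins with $m$ items worth $1$ to agent $2$ alone, followed by $m^2$ items worth $1$ to agent $3$ alone. It ends with $\lfloor\ell m^2\rfloor$ items of value $(1,\eps,0)$. Throughout the last phase, agents $1$ and $2$ have utility at most $\ell m^2\le\ell(t-1)$. Their projected utilities are therefore equal, and agent $1$ wins every item of that phase. All three utilities diverge as $m\to\infty$, but $\Envy_{21}=\eps\lfloor\ell m^2\rfloor/m\to\infty$.
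\end{example}

\subsection{Envy Analysis for PACE}

\begin{theorem}[Envy of PACE]\label{thm:pace-envy}
Let $M_i=\max\{U_i,\ell T\}$. On every input with values in $\{0\}\cup[\eps,1]$, PACE satisfies
\[
U_i(A_j)\le K(M_i+1)\qquad\text{for all agents $i,j$.}
\]
Under Assumption~\ref{as:pace}, once $T>(c/D-\ell)^{-1}$, we have $M_i=U_i\ge cT/D-1$. Consequently $\Envy_{ij}\le K+O(1/T)$.
\end{theorem}

\begin{proof}
For $t\in A_j$ with $t\ge2$, the allocation rule gives
\begin{equation}\label{eq:pace}
v_i^t\,U_j^{t-1}\le v_i^t\,\hat U_j^{t-1}\le\hat U_i^{t-1}\,v_j^t\le M_i\,v_j^t .
\end{equation}
The outer inequality also holds for $t=1$, since $U_j^0=0$. Apply Lemma~\ref{lem:item} with $W=M_i+1$ and sum over $t\in A_j$ to obtain the first claim.

Summing over $j\ne i$ gives $cT\le V_i\le U_i+(n-1)K(M_i+1)\le D(M_i+1)$. So $M_i\ge cT/D-1>\ell T$, which forces $M_i=U_i$. The first claim now reads $\Envy_{ij}\le K(1+1/U_i)$.
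\end{proof}

\subsection{Nash Welfare Analysis for PACE}

\begin{theorem}[Competitive Ratio of PACE]\label{thm:pace-nw}
Under Assumption~\ref{as:pace}, uniformly over inputs,
\[
\limsup_{T\to\infty}\CR\le K\min\big\{1/c,\ (n!)^{1/n}\big\}.
\]
\end{theorem}

\begin{proof}
Values are at most $1$, so $\sum_iU_i^\star\le T$, and the optimal Nash welfare is at most $T/n$ by AM--GM. For large $T$, Theorem~\ref{thm:pace-envy} gives
\[
\CR\le\frac{T/n}{cT/D-1}\longrightarrow\frac{D}{nc}\le\frac Kc .
\]
For large $T$ we also have $M_i=U_i$, so~\eqref{eq:pace} becomes~\eqref{eq:greedy} with equal weights. Apart from the winner's value being positive, this is the only property of greedy used to prove Theorem~\ref{thm:main}. That theorem therefore applies to PACE and gives the second bound.
\end{proof}

\section{Conclusion}

The horizon-independent upper bounds for greedy and PACE all follow from one estimate on a single item. Summing it over a bundle bounds envy. Averaging it into prices bounds the Nash welfare ratio by $(1+2\log(1/\eps))\,(n!)^{1/n}$. We leave open the exact ratio of greedy for fixed $n$ and $\eps<1$, and whether some other online algorithm has a better dependence on $\eps$.

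\end{document}
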